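\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pd}{\check{\mathbb P}^{q-1}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Sb}{\overline{\Sigma}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Fiberwise invariants]{Fiberwise invariants and the Whitney equisingularity of determinantal singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

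\begin{abstract}
We find the exact range of dimensions in which invariants of the members of a family of determinantal singularities decide its Whitney equisingularity, with no hypothesis on the singular locus. Outside this range no invariant can do so.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns how much of the equisingularity of a family can be read from its members. A family of isolated hypersurface singularities is Whitney equisingular exactly when the sequence $\mu^*$ is constant (\cite{T1}, \cite{BS}), and Gaffney proved the analogue for isolated complete intersection singularities (ICIS) in \cite{G}. These theorems assume nothing about the singular locus of the family. The constancy of the invariants at the origin is enough to keep singular points from splitting off.

Gaffney and Rangachev \cite{GR} treated smoothable singularities defined by the maximal minors of a matrix. Their invariant depends on a \emph{landscape}, that is, on a class of allowed deformations, which here are the deformations of the matrix. Their criterion, Theorem 5.2, assumes that the singular set of the total space is the parameter space. They remove this assumption for curves and surfaces, and they give a family of threefolds whose splitting their invariant misses. The criteria of Nu\~no-Ballesteros, Or\'efice-Okamoto and Tomazella \cite{NOT}, and of Gaffney and Ruas \cite{GRu} for essentially isolated determinantal singularities (EIDS), allow minors of any size. Both assume that the family is \emph{good}, which rules out splitting from the start. So there are two questions. When is the assumption superfluous? And where it is not, would a better invariant remove it?

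Our main result, Theorem \ref{main}, answers both questions for every size, rank and dimension. Let $X\subset\C^q$ be the set where an $(n+k)\times n$ matrix has kernel of dimension at least $r$. Call $q$ \emph{exceptional} if
\begin{equation}\label{window}
a(a+k)-k\le q<a(a+k)\qquad\text{for some $a$ with } r<a\le n .
\end{equation}
If $q$ is not exceptional, a family is Whitney equisingular if and only if one number, attached to the germs at the origin, is constant. If $q$ is exceptional, there are two families with equivalent germs at every value of the parameter, one Whitney equisingular and the other not. Then no invariant of the germs can decide equisingularity. For square matrices no $q$ is exceptional. In the smoothable range, with $r<n$, the criterion holds exactly when $\dim X\le 2r$.

We also compute the invariant. It involves a polar term, which was expressed in \cite{GR}, for maximal minors, as an alternating sum of colengths. Theorem \ref{formula} gives it for minors of any size, as a sum of colengths with explicit nonnegative coefficients.

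For arbitrary isolated singularities, Rangachev \cite{Ra} characterized condition W by local volumes, provided the volume is stable on a component of the miniversal base space. Theorem \ref{general} gives a criterion on every component, with no stability hypothesis. It follows from conservation of number, and it measures a polar degree over the component in place of a volume. The choice of a component cannot be avoided. Theorem \ref{two} gives two families of normal surfaces whose fibers have the same singularities, at all of their singular points, while W holds for only one of them. The example in Section 6 of \cite{GR} excluded only invariants determined by a smoothing.

One question remains open here. We do not know whether, for \emph{good} families of isolated singularities of dimension at least $3$, there is a criterion free of any landscape. For curves and normal surfaces see \cite{BG} and \cite{He}.

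The paper is organized as follows. Section 2 sets up polar multiplicities over an arbitrary base and proves the criterion for isolated singularities. Section 3 turns to determinantal singularities, and shows that the top polar multiplicities detect every failure of transversality when $q$ is not exceptional. Section 4 computes the polar term. Section 5 proves the main theorem, and Section 6 contains the two families of surfaces.

\section{Relative conormal spaces, polar varieties and condition W}

Setup: Let $(Z,0)$ be an irreducible germ. Let $\cX$ and $K$ be analytic subsets of $(\C^q\times Z,0)$, where $K$ contains the origin and is finite over $Z$. We assume that near each point of $\cX-K$, a biholomorphism of $\C^q\times Z$ over $Z$ turns $\cX$ into the product of a set of pure dimension $d<q$ with an open subset of $Z$. A flat deformation of an equidimensional isolated singularity is an example, with $K$ the singular points of the fibers.

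Let $\cX^\circ$ be the set of points of $\cX-K$ at which the fiber is smooth. The \emph{relative conormal space} $C\subset\C^q\times Z\times\Pd$ is the closure of the set of $(x,z,\ell)$ such that $(x,z)\in\cX^\circ$ and the linear form $\ell$ vanishes on $T_xX_z$. It has pure dimension $\dim Z+q-1$, which is the dimension of the target of the projection
$$\pi\colon C\to Z\times\Pd .$$
Let $C(X_z)$ be the closure of the part of $C$ over $X_z^\circ$. Off $K$, it is the whole fiber of $C$ over $z$. Its fiber over a point $x\in K_z$ has dimension at most $q-2$.

\begin{definition}\label{top}
Suppose $Z$ is normal and $x\in K_z$. Choose $\ell$ with $(x,\ell)\notin C(X_z)$. If $(x,z,\ell)\in C$, this point is isolated in its fiber of $\pi$, and $m^0(x,z)$ is the local degree of $\pi$ there. Otherwise $m^0(x,z)=0$.
\end{definition}

For $\ell'$ near $\ell$, the only possible point of $\pi^{-1}(z,\ell')$ near $(x,z,\ell)$ is $(x,z,\ell')$. So the local degree is locally constant in $\ell$, and hence independent of $\ell$. It is positive if and only if $C$ contains $(x,z)\times\Pd$. In the literature this number is usually written $m_d$.

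Fix $\ell_0$ with $(0,\ell_0)\notin C(X_0)$. Take a small ball $\mathbb B\subset\C^q$ such that $(x,\ell_0)\notin C(X_0)$ for all $x\in\overline{\mathbb B}$. For $z$ near $0$, let $\gamma(z)$ be the number of critical points on $X_z^\circ\cap\mathbb B$ of a generic linear form near $\ell_0$. The next lemma is a form of the covering argument of \cite[Theorem 2.8]{GR}; see also \cite[Lemma 5.1]{NOT}.

\begin{lem}\label{cons}
If $Z$ is normal, then for $z$ near $0$,
$$m^0(0,0)=\gamma(z)+\sum_{x\in K_z}m^0(x,z).$$
\end{lem}

\begin{proof}
Over a small neighborhood of $(0,\ell_0)$, the restriction of $\pi$ to $x\in\mathbb B$ is finite of degree $m^0(0,0)$. Add the local degrees in the fiber over $(z,\ell)$, with $\ell$ generic. The points over $K_z$ give the sum on the right. The other points lie over $X_z^\circ$, because the rest of $C(X_z)$ has dimension less than $q-1$. By Sard's theorem they are nondegenerate critical points of $\ell$, so each has local degree $1$.
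\end{proof}

Now let the base be a smooth germ $Y$, which we identify with $0\times Y$. The pair $(\cX^\circ,Y)$ satisfies Verdier's \emph{condition W} if there is a constant $\kappa$ such that
$$|\eta|\le\kappa\,|x|\,|\xi|$$
for every covector $(\xi,\eta)\in(\C^q)^*\times T^*Y$ conormal to $\cX^\circ$ at a point $(x,y)$ near the origin. This is equivalent to the Whitney conditions \cite[V.1.2]{T2}. For $1\le i\le d$, let $m^i(X_y)$ be the multiplicity at $0$ of the polar variety of $X_y$ of dimension $i$. The following criterion is due in substance to Teissier and Gaffney. We include the derivation of the form we need.

\begin{Prop}\label{crit}
Suppose $Z=Y$ is smooth and $Y\subset K$. Then $m^i(X_y)\le m^i(X_0)$ for $y$ near $0$. Condition W holds if and only if $\gamma$ vanishes identically and $m^1(X_y),\dots,m^d(X_y)$ are constant.
\end{Prop}

\begin{proof}
For $0\le i\le q-1$ choose a generic $\PP^i\subset\Pd$ and a generic linear map $p_i\colon\C^q\to\C^i$. Let $\Gamma^i\subset\cX$ be the image of the part of $C$ over $\PP^i$. By Kleiman's transversality theorem \cite{K}, $\Gamma^i$ is the closure of its part in $\cX^\circ$. For $i\le d$ it is empty or of pure dimension $\dim Y+i$. For $1\le i\le d$, the map $(p_i,y)\colon\Gamma^i\to\C^i\times Y$ is finite of degree $m^i(X_0)$. This persists under a small change of $\PP^i$ and $p_i$, so we may take these generic for a given $X_y$ as well. The inequality follows.

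If $d=0$, both conditions in the statement say that $\cX^\circ$ is empty near the origin. If $d>0$ and $0\in\cX$ but $Y\not\subset\cX$, both fail: W implies the frontier condition, and the multiplicity $m^d$ drops. So assume $d>0$ and $Y\subset\cX$.

Let $D_0\subset\PP^{q-1}\times\Pd$ be the fiber over $y=0$ of the exceptional divisor of the blowup of $C$ along $x=0$. Condition W holds if and only if $\dim D_0\le q-2$. (See \cite[V.1.2]{T2} for the absolute conormal space, and \cite{GRu} for this relative form.) The bound holds if and only if $D_0$ misses $\PP(\ker p_i)\times\PP^i$ for every $i$. By \cite{K} again, this means
\begin{equation}\label{ineq}
|x|\le\kappa\,|p_i(x)|\quad\text{on $\Gamma^i$ near the origin.}
\end{equation}
Since $\Gamma^d=\cX$, the cases $i>d$ follow from the case $i=d$.

For $i=0$, (\ref{ineq}) says that the germ $\Gamma^0$ is empty, that is, $\gamma\equiv0$. For $1\le i\le d$, the principle of specialization of integral dependence \cite{T3} says that (\ref{ineq}) holds if and only if the fibers of $\Gamma^i$, as cycles, have constant multiplicity at $0$. This multiplicity is upper semicontinuous, and it equals $m^i(X_y)$ for $y=0$ and for general $y$. So (\ref{ineq}) holds if and only if $m^i(X_0)$ is the general value of $m^i(X_y)$. Finally, if W holds at $0$ it holds at all nearby points of $Y$, so then every $m^i(X_y)$ is the general value.
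\end{proof}

\begin{theorem}\label{general}
Let $\cX\to Z$ be as in the setup, with $d\ge1$. Let $f\colon(Y,0)\to(Z,0)$ be a map from a smooth germ, and suppose the induced family $\cX_Y$ contains $0\times Y$. Let $z(y)$ be any point of the normalization of $Z$ over $f(y)$, and put
$$E(y)=\sum_{x\in K_{f(y)}}m^0(x,z(y))+\sum_{i=1}^dm^i(X_y).$$
Then $E(y)$ does not depend on the choice of $z(y)$. The pair $(\cX_Y^\circ-Y,Y)$ satisfies W if and only if $E$ is constant.
\end{theorem}

\begin{proof}
Apply Lemma \ref{cons} over the normalization of $Z$, which has a single point over $0$. It gives
$$E(0)-E(y)=\gamma(y)+\sum_{i=1}^d\big(m^i(X_0)-m^i(X_y)\big).$$
The right side does not involve $z(y)$, and its terms are nonnegative. Now apply Proposition \ref{crit} to $\cX_Y$, with $Y$ added to $K$.
\end{proof}

A flat deformation of an isolated singularity over a smooth base is induced from one irreducible component of the miniversal base space. So Theorem \ref{general} applies to all such deformations with a section, whether or not the singularity is smoothable.

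\section{The polar multiplicities of a determinantal singularity}

Let $H=\Hom(\C^n,\C^{n+k})$, with $k\ge0$. Let $\Sigma_b\subset H$ be the set of matrices of \emph{corank} $b$, that is, with kernel of dimension $b$. It has codimension $c_b=b(b+k)$. Identify $H^*$ with $H$ by the entrywise pairing. The conormal space of $\Sigma_b$ at $R$ is then
\begin{equation}\label{conormal}
\{\xi:\ \xi^tR=0,\ R\,\xi^t=0\}.
\end{equation}
It is dual to the normal space $\Hom(\ker R,\coker R)$, and its elements have rank at most $b$.

Fix $r$ with $1\le r\le n$, and fix $q>c_r$. An \emph{EIDS} is a germ $M\colon(\C^q,0)\to H$, with $M(0)\in\Sb_r$, which is transverse off the origin to $\Sigma_b$ for all $b\ge r$. We put $X_b=M^{-1}(\Sb_b)$ and $d_b=q-c_b$. Two germs are \emph{equivalent} if they differ by a change of coordinates and by left and right multiplication by invertible matrices over $\cO_q$. Let $T(M)\subset\cO_q\otimes H$ be the submodule generated by the partial derivatives of $M$ and by the products of $M$ with constant square matrices on either side. The quotient by $T(M)$ is supported at the points where $M$ is not transverse to the rank stratification.

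A \emph{family of EIDS} is a germ $M\colon(\C^q\times Y,0)\to H$, with $Y$ smooth, such that $M_0$ is an EIDS and $M(0,y)\in\Sb_r$ for all $y$. Given a family, we apply Section 2 with $Z=Y\times H$ and
$$\cX_b=\{(x,y,A):M_y(x)+A\in\Sb_b\},\qquad b\ge r,\ d_b\ge0.$$
We let $K$ consist of $0\times Y\times0$ and the points of $\cX_r$ where $M_y+A$ is not transverse to the rank stratification. This set is analytic, by the description through $T$, and finite over $Z$. Off $K$ the families $\cX_b$ are locally products.

Write $m_b^0(M_y,x)$ for the number of Definition \ref{top} at $(x,y,0)$. For general $A$ the map $M_y+A$ is transverse to all strata. So by Lemma \ref{cons}, $m^0_b(M_y,x)$ counts the critical points near $x$ of a generic linear form on $(M_y+A)^{-1}(\Sigma_b)$. In particular it depends only on the germ of $M_y$ at $x$. It is the invariant $m_{d_b}$ of \cite{GRu}. We omit $x$ when $x=0$.

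\begin{definition}
For an EIDS $M$, put
$$E_b(M)=m^0_b(M)+\sum_{i=1}^{d_b}m^i(X_b),\qquad E(M)=\sum_{b\ge r,\ d_b\ge0}E_b(M).$$
\end{definition}

For $r=1$ in the smoothable range, the invariant $e_\Gamma(mJM,N_D)$ of \cite{GR} is a sum of the same terms with positive binomial weights \cite[Corollary 5.4]{GR}. All the terms are upper semicontinuous, so one sum is constant in a family exactly when the other is.

The next result extends \cite[Corollary 5.6]{GR} from maximal minors to all ranks.

\begin{Prop}\label{pos}
Suppose $q$ is not exceptional. Let $M$ be an EIDS with $M(0)\in\Sigma_a$, and suppose $M$ is not transverse to $\Sigma_a$ at $0$. Let $b$ be the largest integer with $b\le a$ and $c_b\le q$. Then $b\ge r$ and $m^0_b(M)>0$.
\end{Prop}

\begin{proof}
We have $b\ge r$ because $a\ge r$ and $c_r<q$.

Suppose first that $b=a$. Then $X_a$ is a singular ICIS, and $M+A$ smooths it. If $d_a=0$, then $m^0_a(M)$ is its length. If $d_a>0$, the L\^e--Greuel formula \cite{Lo} gives $m^0_a(M)$ as the sum of the Milnor numbers of $X_a$ and of a generic hyperplane section. In both cases it is positive.

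Now suppose $b<a$. Then $q<c_{b+1}$ and $r<b+1\le n$. Since $q$ is not exceptional,
\begin{equation}\label{room}
q\le c_{b+1}-k-1=b(b+k+2)\le b(2a+k-b).
\end{equation}
We may assume that $M(0)$ has an identity block of size $n-a$ and no other nonzero entries. Let $\cN\subset H$ be the complementary block, of size $(a+k)\times a$. Let $L\colon\C^q\to\cN$ be the corresponding block of $dM(0)$. By Lemma \ref{cons}, adding a small linear map to $M$ cannot increase $m^0_b$. So we may assume that $L$ is generic.

For $A\in\cN$ of corank $b$ and $\epsilon\ne0$, the matrix $M(0)+\epsilon A$ lies in $\Sigma_b$. By (\ref{conormal}), its conormal space is a subspace $W_A\subset\cN^*$ of dimension $c_b$ which does not depend on $\epsilon$. The pairs $(A,\xi)$ with $\xi\in W_A$ form an irreducible variety $P$. It maps onto the cone of matrices of rank at most $b$ in $\cN^*$, which has dimension $b(2a+k-b)$. By (\ref{room}) and Noether normalization, the generic linear map $L^*$ sends this cone onto $(\C^q)^*$.

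Since $c_b\le q$ and $L$ is generic, $L^*$ is injective on $W_A$ for $(A,\xi)$ in a dense open subset $P'$ of $P$. For $(A,\xi)\in P'$, the map $M+\epsilon A$ is transverse to $\Sigma_b$ at $0$, and $L^*\xi$ is conormal to $(M+\epsilon A)^{-1}(\Sigma_b)$ there. So $(0,\epsilon A,[L^*\xi])\in C$ whenever $\xi\neq0$. Let $\epsilon\to0$. The forms $L^*\xi$ obtained from $P'$ are dense in $(\C^q)^*$. Hence $C$ contains $(0,0)\times\Pd$, and $m^0_b(M)>0$.
\end{proof}

\section{Computing the polar term as a sum of colengths}

Fix an EIDS $M$ and $b\ge r$ with $d=d_b\ge0$. Let $JM(X_b)$ be the Jacobian module of $X_b$, and let $N(X_b)$ be the pullback by $M$ of the Jacobian module of $\Sb_b$. Gaffney and Ruas \cite{GRu}, extending \cite{GR}, proved that
\begin{equation}\label{mpt}
m^0_b(M)=e\big(JM(X_b),N(X_b)\big)+M\cdot\Gamma_d(\Sb_b).
\end{equation}
Here $e$ is the multiplicity of the pair of modules, taken to be $0$ if $d=0$. The last term is the intersection number at $0$ of $M$ with the generic polar variety of codimension $d$ in $\Sb_b$. We compute this term.

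Put $s=n-b$. Let $\lambda$ and $\mu$ be partitions with at most $b$ parts, each part at most $s$, and let $\lambda'$ and $\mu'$ be their conjugates. Let $\fa_{\lambda\mu}\subset\C[H]$ be the ideal generated by
\begin{itemize}
\item the minors of size $s+1$;
\item for $1\le j\le s$, the minors of size $s+1-j$ of the first $s-j+\lambda'_j$ columns;
\item for $1\le j\le s$, the minors of size $s+1-j$ of the first $s-j+\mu'_j$ rows.
\end{itemize}
This ideal is prime and Cohen--Macaulay, of codimension $c_b+|\lambda|+|\mu|$ (\cite{HE}; see \cite[Sections 5 and 6]{BV}). Put
$$\kappa_{\lambda\mu}=\det\left[\binom{\lambda_i+\mu_j+2b+k-i-j}{\lambda_i+b-i}\right]_{1\le i,j\le b}.$$
This is a minor of the totally positive Pascal matrix $\big[\binom{u+v}{u}\big]$, so it is nonnegative.

\begin{theorem}\label{formula}
After generic row and column operations on $M$,
$$M\cdot\Gamma_d(\Sb_b)=\sum_{|\lambda|+|\mu|=d}\kappa_{\lambda\mu}\,\dim_\C\cO_q/M^*\fa_{\lambda\mu}.$$
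\end{theorem}

Segre classes on Grassmannians were used by Zach \cite{Za} to compute the polar multiplicities of $\Sb_b$ itself. The binomial determinants are those of Laksov, Lascoux and Thorup \cite{LLT}.

\begin{proof}
Let $G$ be the product of Grassmannians parametrizing pairs $(U,I)$, where $U\subset\C^n$ has dimension $b$ and $I\subset\C^{n+k}$ has dimension $s$. Let $\cW\to G$ be the vector bundle of matrices which kill $U$ and have image in $I$. The map $\cW\to\Sb_b$ is proper, and it is an isomorphism over $\Sigma_b$. For a subvariety $\Omega\subset G$, the restriction $\cW|_\Omega$ maps birationally onto a subvariety $\Gamma(\Omega)$ of $H$.

We first show that $M\cdot\Gamma(\Omega)$ is a linear function of the class of $\Omega$, for $\Omega$ of codimension $d$ in general position. Choose a general $A\in H$. Let $S\subset\C^q\times\C\times G$ be the closure of the set of $(x,t,U,I)$ such that $t\ne0$ and $M(x)+tA\in\cW_{(U,I)}$. For small $(x,t)\ne(0,0)$, the map $M+tA$ is transverse at $x$ to the strata of $\Sb_b$, hence to the equivariant map $\cW\to H$. So $S$ has pure dimension $d+1$. Its fiber over $t=0$ is a $d$-cycle $\hat X+V$, where $V$ is supported on $0\times G$ and no component of $\hat X$ is.

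The fiber of $\hat X$ over $x=0$ has dimension less than $d$. By \cite{K}, $\Omega$ misses this fiber and meets $V$ properly. In particular $M^{-1}(\Gamma(\Omega))\subset\{0\}$ near the origin. By conservation of number, $V\cdot\Omega$ is the intersection number of $\Omega$ with the fiber of $S$ over a small $t\ne0$. By the projection formula, this is the intersection number of $M+tA$ with $\Gamma(\Omega)$ near the origin. Therefore
\begin{equation}\label{linear}
M\cdot\Gamma(\Omega)=V\cdot[\Omega].
\end{equation}

The polar variety $\Gamma_d(\Sb_b)$ is $\Gamma(\Omega)$, where $\Omega$ is the locus on which $c_b+d-1$ general elements of $H$ fail to span the bundle $\Hom(U,\C^{n+k}/I)$. Let $x_1,\dots,x_b$ be the Chern roots of $U^*$, and $y_1,\dots,y_{b+k}$ those of $\C^{n+k}/I$. By the Thom--Porteous formula \cite[Chapter 14]{Fu}, $[\Omega]$ is the part of degree $d$ of $\prod(1-x_i-y_j)^{-1}$.

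Consider the square matrix with the $b$ rows $\big((1-x_i-y_j)^{-1}\big)_j$, followed by the $k$ rows $(y_j^{k-1})_j,\dots,(1)_j$. By Cauchy's formula, its determinant is, up to sign, $\prod(1-x_i-y_j)^{-1}$ times the Vandermonde determinants of the $x_i$ and of the $y_j$. Expand the entries by $(1-x-y)^{-1}=\sum\binom{u+v}{u}x^uy^v$. Take the coefficient of the monomial with exponents $\lambda_i+b-i$ and $\mu_j+b+k-j$. The last $k$ rows force $\mu_j=0$ for $j>b$, and we obtain
$$\prod(1-x_i-y_j)^{-1}=\sum_{\lambda,\mu}\kappa_{\lambda\mu}\,s_\lambda(x)\,s_\mu(y),$$
where $s_\lambda$ is the Schur function. The sign is fixed by $\kappa_{00}=1$.

On $G$, the class $s_\lambda(x)s_\mu(y)$ vanishes if a part exceeds $s$. Otherwise it is the class of the Schubert variety $\Omega_{\lambda\mu}$ defined by
$$\dim(U\cap F_{s-j+\lambda'_j})\ge\lambda'_j,\qquad \dim(I^\perp\cap F'_{s-j+\mu'_j})\ge\mu'_j\qquad(1\le j\le s),$$
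where $F$ and $F'$ are the coordinate flags. The ideal $\fa_{\lambda\mu}$ vanishes on $\Gamma(\Omega_{\lambda\mu})$. It is prime and has the same codimension, so it is the ideal of this variety. Generic row and column operations put $\Omega_{\lambda\mu}$ in general position. Since $\fa_{\lambda\mu}$ is Cohen--Macaulay, $M\cdot\Gamma(\Omega_{\lambda\mu})$ is the colength of $M^*\fa_{\lambda\mu}$. The theorem follows from (\ref{linear}).
\end{proof}

For $b=1$ and $\lambda=(i)$ we get $\kappa_{\lambda\mu}=\binom{d+k}{i}$. So each inner alternating sum of \cite[Corollary 4.6]{GR} is replaced by a single colength. For the space curves in Section 4 of that paper, the formula reads $2\cdot1+1\cdot2=4$, in agreement with the value found there.

\section{Whitney equisingularity without a hypothesis on the singular locus}

A family of EIDS is \emph{good} if, in a fixed neighborhood of the origin, every $M_y$ is transverse off $x=0$ to all $\Sigma_b$ with $b\ge r$. It is \emph{Whitney equisingular} if it is good and each pair $(M^{-1}(\Sigma_b)-Y,Y)$, $b\ge r$, satisfies W. When $q<c_{r+1}$ the members have isolated singularities. The definition then says that they are smooth off $Y$, and that the total space satisfies the Whitney conditions along $Y$.

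\begin{theorem}\label{main}
Fix $n$, $k$, $r$ and $q>c_r$.

A) Suppose $q$ is not exceptional in the sense of (\ref{window}). Then a family of EIDS is Whitney equisingular if and only if $E(M_y)$ is independent of $y$.

B) Suppose $q$ is exceptional. Then there are one-parameter families $M$ and $M'$ of EIDS, vanishing along $Y$, such that $M_t$ is equivalent to $M'_t$ for every small $t$, while $M$ is Whitney equisingular and $M'$ is not.
\end{theorem}

\begin{proof}[Proof of A)]
Let $K_y$ be the fiber of $K$ over $(y,0)$. For each $b\ge r$ with $d_b\ge0$, Lemma \ref{cons} gives
\begin{multline*}
E_b(M_0)-E_b(M_y)=\gamma_b(y)+\sum_{x\in K_y,\ x\ne0}m^0_b(M_y,x)\\
+\sum_{i=1}^{d_b}\big(m^i(X_{b,0})-m^i(X_{b,y})\big),
\end{multline*}
where $\gamma_b$ is the function $\gamma$ for $\cX_b$. Every term on the right is nonnegative.

If the family is Whitney equisingular, then $K_y=\{0\}$, and the remaining terms vanish by Proposition \ref{crit}. So $E(M_y)$ is constant.

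Conversely, if $E(M_y)$ is constant, then all the terms vanish for all $b$. Suppose $K_y$ contained a point $x\ne0$. The germ of $M_y$ at $x$ is an EIDS, because $K_y$ is finite, and it is not transverse to the stratum of $M_y(x)$. By Proposition \ref{pos}, some $m_b^0(M_y,x)$ would be positive. Hence the family is good. In particular $M^{-1}(\Sigma_b)\subset Y$ when $d_b<0$. When $d_b\ge0$, condition W holds by Proposition \ref{crit}.
\end{proof}

For B), fix $a$ as in (\ref{window}), so that
$$2\le c_a-(q-1)\le k+1.$$
Fix $P\in\Sigma_a$, and let $\cN=H/T_P\Sigma_a$. Write $x=(u,v)\in\C^{q-1}\times\C$. Choose a generic linear map $L\colon\C^{q-1}\to H$, and put
$$\Phi(u,v)=L(u)+vP.$$
The genericity of $L$ gives three properties.
\begin{enumerate}
\item[(i)] At points with $u\ne0$, $\Phi$ is transverse to all strata, and so it misses $\Sb_a$. This is Sard's theorem, since $L\mapsto L(u)$ is onto.
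\item[(ii)] Every nonzero $\xi\in\cN^*$ with $\xi\circ L=0$ has rank $a$. Indeed, such $\xi$ lie in a generic subspace of dimension at most $k+1$, and the matrices of smaller rank form a cone of codimension $k+1$.
\item[(iii)] There are $A,B\in H$ such that $(u,\alpha,\beta)\mapsto L(u)+\alpha A+\beta B$ induces an injection $\C^{q+1}\to\cN$.
\end{enumerate}

\begin{lem}\label{model}
Let $\alpha(v,t)$ and $\beta(v,t)$ be germs vanishing at the origin, and let
$$M(x,t)=\Phi(x)+v(\alpha A+\beta B).$$
The following hold near the origin, for $x\ne0$.

a) For $b<a$, $M_t$ is transverse to $\Sigma_b$, and $(M^{-1}(\Sigma_b),Y)$ satisfies W.

b) $M_t(x)\in\Sb_a$ if and only if $u=0$ and $\alpha=\beta=0$.
\end{lem}

\begin{proof}
We claim that there is $\delta>0$ with the following property. If $|w|=1$, $R\in\Sigma_b$ with $b<a$, and $|R-\Phi(w)|<\delta$, then
$$|\xi\circ\Phi|\ge\delta|\xi|\quad\text{for all $\xi$ conormal to $\Sigma_b$ at $R$.}$$
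If not, passing to a limit gives a unit vector $w$ and a covector $\xi\ne0$ of rank less than $a$, with $\xi\circ\Phi=0$. The equations (\ref{conormal}) are closed conditions, so $\xi$ is conormal at $\Phi(w)$ to the stratum of $\Phi(w)$. This contradicts (i) if $w$ is off the $v$-axis, and (ii) if $w$ is on it.

As $(x,t)\to0$ we have
$$M_t(x)/|x|-\Phi(x/|x|)\to0,\qquad d_xM_t\to\Phi,\qquad |\partial M/\partial t|=O(|x|).$$
The strata are cones. So near the origin, every $\xi$ conormal to $\Sigma_b$ at $M_t(x)$ satisfies $|\xi\circ d_xM_t|\ge\delta|\xi|/2$. This proves transversality. The covectors conormal to $M^{-1}(\Sigma_b)$ are the pairs $(\xi\circ d_xM_t,\ \xi(\partial M/\partial t))$, so it proves W as well.

For b), suppose $(x,t)\to0$ with $M_t(x)\in\Sb_a$. By (i), $u/v\to0$. So $P+L(u/v)+\alpha A+\beta B$ is a point of $\Sigma_a$ near $P$. By (iii), the affine space $P+\im L+\langle A,B\rangle$ meets the manifold $\Sigma_a$ near $P$ only at $P$. Using (iii) once more, $u=0$ and $\alpha=\beta=0$. The converse is clear.
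\end{proof}

\begin{proof}[Proof of Theorem \ref{main} B)]
Let $j$ be a large integer. Define $M$ and $M'$ as in Lemma \ref{model}, with
$$(\alpha,\beta)=(v^{2j},\,t^2)\qquad\text{and}\qquad(\alpha',\beta')=(v^j+t)\,(v^j,\,t).$$
The functions $\alpha$ and $\beta$ have no common zero other than $v=t=0$. By the lemma, $M$ is a Whitney equisingular family of EIDS. We have $M'_0=M_0$. But $M'_t$ has corank $a$ at the points $u=0$, $v^j=-t$, and it cannot be transverse to $\Sigma_a$ there because $q<c_a$. So $M'$ is not good.

It remains to compare the germs for $t\ne0$. Put $\Phi_\tau=\Phi+\tau vB$, and let $\fm$ be the maximal ideal of $\cO_q$. Both $M_t$ and $M'_t$ agree with $\Phi_{t^2}$ modulo $\fm^{j+1}H$. By the lemma with $(\alpha,\beta)=(0,\tau)$, the linear map $\Phi_\tau$ is transverse to all strata off the origin for small $\tau\ne0$. So the graded module $T(\Phi_\tau)$ contains some $\fm^eH$. For fixed $e$, this inclusion is the surjectivity of a linear map which depends polynomially on $\tau$. Hence one $e$ serves for all small $\tau\ne0$.

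Take $j\ge e+1$, and apply Mather's homotopy method. If $R\in\fm^{e+2}H$, the generators of $T(\Phi_\tau+\sigma R)$ agree with those of $T(\Phi_\tau)$ modulo $\fm^{e+1}H$. By Nakayama's lemma, $R\in\fm^2T(\Phi_\tau+\sigma R)$, with coefficients locally holomorphic in $\sigma$. Integrating from $\sigma=0$ to $\sigma=1$ shows that $\Phi_\tau+R$ is equivalent to $\Phi_\tau$. Thus $M_t$ and $M'_t$ are both equivalent to $\Phi_{t^2}$.
\end{proof}

\begin{cor}
Suppose $r<n$ and $c_r<q<c_{r+1}$, so that the singularities are isolated and smoothable, of dimension $d=q-c_r$. If $d\le2r$, the constancy of $E$ is equivalent to Whitney equisingularity. If $d>2r$, no invariant of the germs at the origin decides Whitney equisingularity.
\end{cor}

\begin{proof}
The dimension $q$ is exceptional if and only if $q\ge c_{r+1}-k=c_r+2r+1$.
\end{proof}

\begin{cor}
For every $d\ge3$ there are two flat families of normal isolated singularities of dimension $d$ with $(X_t,0)\cong(X'_t,0)$ for all small $t$, such that the first is Whitney equisingular and the singular locus of the second splits.
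\end{cor}

\begin{proof}
Take $n=2$, $r=1$, $k=d-2$ and $q=2k+3$. The total spaces and the fibers are determinantal of the expected dimension, hence Cohen--Macaulay. So the families are flat, and the fibers, having isolated singularities, are normal. Where $M'_t$ vanishes, its minors vanish to order $2$, so $X'_t$ is singular there.
\end{proof}

\begin{exa}
The family $M'$ is modeled on the splitting family of threefolds in Section 5 of \cite{GR}. It is suggested there that, for such matrices, the absence of splitting is equivalent to the constancy of the multiplicity of the ideal of entries. This condition is not necessary. Consider
$$\begin{pmatrix}w&y&x\\ z&w+tv&y+v^2\end{pmatrix}.$$
Up to transposition this is the family of Lemma \ref{model} with $P=0$ and $(\alpha,\beta)=(v,t)$. Properties (i)--(iii) hold, because the covectors which annihilate the linear part are the matrices $\left(\begin{smallmatrix}\rho&\sigma&0\\0&-\rho&-\sigma\end{smallmatrix}\right)$, and these have rank $2$ unless they vanish. So the family is Whitney equisingular, although the multiplicity of the ideal of entries drops from $2$ to $1$.
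\end{exa}

\section{Two families with the same singularities, only one of which satisfies W}

Theorem \ref{general} decides W by a sum over the singular points of a fiber, once a landscape is fixed. We now show that without the landscape, even the analytic types of all these points do not suffice. The two matrix formats we use go back to Pinkham \cite{Pi}, and they also underlie the example in Section 6 of \cite{GR}. Let $Q$ be the cone over the rational normal quartic.

\begin{theorem}\label{two}
There are flat one-parameter families $\cX$ and $\cX'$ of normal surfaces, each containing the parameter axis $Y$, with the following properties.
\begin{enumerate}
\item $X_0\cong X'_0$, and the origin is the only singular point.
\item For $t\ne0$, each of $X_t$ and $X'_t$ has a singularity isomorphic to $Q$ at the origin, six singularities of type $A_1$, and no others.
\item The smooth part of $\cX$ satisfies W along $Y$. The smooth part of $\cX'$ does not satisfy even Whitney's condition (a).
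\end{enumerate}
\end{theorem}

\begin{proof}
Put
$$f_{13}=5v^2+8vt+5t^2,\qquad f_{23}=3v^2-3t^2,\qquad f_{12}=4v^2+10vt+4t^2 .$$
Then $f_{13}^2-f_{23}^2=f_{12}^2$. For $t\ne0$ these three polynomials have six distinct roots $v$, none of them zero. Let $\cX$ be the quotient by $u\mapsto-u$ of the set
\begin{equation}\label{sym}
u_i^2-u_j^2=v\,f_{ij}^2\qquad(1\le i<j\le3)
\end{equation}
in $\C^3\times\C\times\C$. Any two of these equations imply the third. We embed $\cX$ by $v$, $t$ and the products $w_{ij}=u_iu_j$.

The conic $9u_1^2-25u_2^2+16u_3^2=0$ contains the four points $[\pm1:\pm1:1]$. Let $\lambda_1,\dots,\lambda_4\in\C$ be their coordinates under an isomorphism of the conic with $\PP^1$. Put
$$h_1=\frac{vf_{13}^2}{25},\qquad h_2=\frac{vf_{23}^2}{9},\qquad h_3=\frac{vf_{12}^2}{16},\qquad h_4=v(v^4-t^4).$$
Let $\cX'$ be defined by the maximal minors of
$$\begin{pmatrix}x_1&x_2&x_3&x_4\\ \lambda_1x_1+h_1&\lambda_2x_2+h_2&\lambda_3x_3+h_3&\lambda_4x_4+h_4\end{pmatrix}.$$

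The first family is cut from the product of $\C^2$ with the cone over the Veronese surface by two equations. The second is determinantal. The fibers of both are surfaces. So the fibers are Cohen--Macaulay, and the families are flat.

\emph{The special fibers.} The surface $X_0$ is given by the equation of the conic and by $(w_{11}-w_{33})/25=v^5$. At $t=0$ every $h_i$ equals $v^5$. If we replace every $h_i$ by one new variable $h$, the matrix defines the cone over the curve $x_i=h/(\lambda-\lambda_i)$. This is a rational normal quartic, on which $h$ vanishes at $\lambda_1,\dots,\lambda_4$. So $X_0$ and $X_0'$ both have the form $\{(p,v)\in Q\times\C:h(p)=v^5\}$, where $h$ is a linear form vanishing at the same four points of the quartic. Hence they are isomorphic.

\emph{The origin, for $t\ne0$.} The functions $vf_{ij}^2$ and $h_i$ have simple zeros at $v=0$. Replace them by their linear terms in $v$. In each family the result is a copy of $Q$. As it has the expected dimension, it is the tangent cone of the fiber. So one blowup resolves the singularity, with exceptional curve a $\PP^1$ of self-intersection $-4$. A normal singularity with this resolution is isomorphic to $Q$ \cite{Gr}.

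\emph{The other points of $X_t$.} Off the origin we have $u\ne0$, so the quotient map is a local isomorphism. The Jacobian of (\ref{sym}) with respect to $u$ has rank $2$ unless two coordinates $u_i$ and $u_j$ vanish. In that case $v\ne0$ and $f_{ij}=0$, which forces $t\neq0$. We can solve for the third coordinate, and the surface becomes $u_i^2-u_j^2=vf_{ij}^2$, a singularity of type $A_1$. Each of the six roots gives one such point in the quotient.

\emph{The other points of $X'_t$.} Off the origin the matrix has rank $1$. Let $\lambda\in\PP^1$ be the ratio of its second row to its first. The equations become $(\lambda-\lambda_i)x_i=h_i$ for $1\le i\le4$. They define a smooth surface at $\lambda=\infty$ and wherever $\lambda$ differs from all $\lambda_i$. Near $\lambda=\lambda_i$ we eliminate the other $x_j$ and keep only the $i$th equation. Its singular points have $x_i=0$ and lie over the multiple roots of $h_i$. For $t\ne0$ there are six double roots in all, and each gives a point of type $A_1$. For $t=0$ the only root is $v=0$, which gives the origin. This proves (1) and (2), and normality follows from Serre's criterion.

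\emph{Condition W for $\cX$.} By continuity it is enough to work at points with $u_1u_2u_3\ne0$. Choose $j$ with $|u_j|$ minimal, and write $f_{ij}=f_{ji}$. There is a tangent vector to (\ref{sym}) with
$$\dot t=1,\qquad\dot v=0,\qquad\dot u_j=0,\qquad\dot u_i=\pm\frac{v\,f_{ij}}{u_i}\,\frac{\partial f_{ij}}{\partial t}\quad(i\ne j).$$
Since $|v||f_{ij}|^2=|u_i^2-u_j^2|\le2|u_i|^2$, we have $|\dot u|=O(|v|^{1/2})$. Therefore
$$|\dot w|=O(|u||v|^{1/2})=O(|u|^2+|v|)=O(|(w,v)|).$$
Every conormal covector $(\xi,\eta)$ kills this vector. So $|\eta|=O(|(w,v)|\,|\xi|)$, which is W.

\emph{Condition (a) for $\cX'$.} For $t\ne0$ consider the point with $\lambda=\lambda_4$, $x_4=0$ and $v=t$. It tends to the origin with $t$. Near it, $\cX'$ is the smooth hypersurface $(\lambda-\lambda_4)x_4=v(v^4-t^4)$, whose tangent space at the point is given by $dv=dt$. So the hyperplane $v=t$ is a limit of tangent hyperplanes to $\cX'$, and it does not contain $Y$.
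\end{proof}

\end{document}
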